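\documentclass[onecolumn,amsmath,amssymb]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\nn}{\nonumber}

\begin{document}
\title{The sharp acceleration limit for stable circular motion, and quasiperiodic
oscillations, around rotating accelerating black holes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the circular geodesics of an accelerating black hole with arbitrary spin
$0\le a\le M$, without the equatorial approximation and without expanding in the
acceleration $A$. No timelike circular geodesic lies in the equatorial plane. We prove
that every stable one satisfies $Ar<\alpha_*$, where
$(1+\alpha_*^2)/(1-\alpha_*^2)=(26\sqrt7-67)^{1/2}$, so that $\alpha_*=0.38009\ldots$.
The constant is optimal: stable circular orbits exist for some spin if and only if
$AM<\alpha_*$. This limit is about $84$ times the known nonrotating threshold
$0.00454$, and it corresponds to a string tension of $0.19956$. The radial and polar
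oscillations are always coupled, and we obtain their normal frequencies in closed form
for every spin. For a nonrotating hole, prograde nodal precession is proved to stay
below $1.04\%$ of the orbital frequency. This excludes the recent equatorial fits of
the RP, ER3, ER4 and WD models to the quasiperiodic oscillations (QPOs) of
GRO J1655-40 and XTE J1859+226.
\end{abstract}

\maketitle

\section{Introduction}

Circular orbits connect the geometry of a black hole with what can be observed around
it. Their stable range fixes the extent of a thin accretion disk \cite{BPT}, and their
orbital and epicyclic frequencies are the input of the geodesic models of
quasiperiodic oscillations (QPOs) \cite{Stella,Abramowicz,Kato}.

A black hole pulled by a cosmic string is described by the C-metric \cite{KW} or, if
it rotates, by the spinning C-metric \cite{HT,GP}. Its orbits have often been studied
at $\theta=\pi/2$ \cite{Poshteh,APL,KerrCQPO}. With this restriction, and for zero
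spin, Sui and Wang \cite{SW} found that stable circular orbits require $AM\le0.0161$,
a value also given in Ref.~\cite{Poshteh}. They then fitted four QPO models to two
microquasars and inferred nonzero accelerations.

However, acceleration breaks the reflection symmetry, and an equatorial circle needs
an external force to support it \cite{BCGJ}. For zero spin the true circular geodesics
were found by Pravda and Pravdov\'a \cite{PP}, who located their stability threshold
numerically at $AM\simeq0.00454$. Lim \cite{Lim} derived the coupled linearized
equations and refined this number to $0.0045396$. For nonzero spin, Du \emph{et al.}
\cite{Du} recently constructed the displaced orbits perturbatively and showed that
stability persists for sufficiently small $A$. To our knowledge, it has not been
determined how large an acceleration is compatible with stable circular motion once
the hole may rotate.

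In this work we answer that question exactly. We prove that all stable circular
geodesics, for all spins, obey $Ar<\alpha_*=0.38009\ldots$, and that stable orbits
exist around rapidly rotating holes whenever $AM<\alpha_*$. We also derive the exact
normal frequencies for arbitrary spin, and use them to reexamine the fits of
Ref.~\cite{SW}. All derivations are analytic. The decimals in the proofs are rounded
values of explicit algebraic numbers.

The paper is organized as follows. Section \ref{sec2} treats circular motion and
proves the sharp bound. Section \ref{sec3} gives the fundamental frequencies. Section
\ref{sec4} applies them to QPOs, and Section \ref{sec5} contains our conclusions.

\section{Circular motion of test particles around rotating accelerating black holes}
\label{sec2}

With $x=\cos\theta$, the spinning C-metric \cite{HT,GP} is
$ds^2=-(e^0)^2+(e^1)^2+(e^2)^2+(e^3)^2$, where
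\begin{align}
e^0&=\frac{\sqrt\Delta}{\Omega\rho}\big[dt-a(1-x^2)d\phi\big],&
e^1&=\frac{\rho\,dr}{\Omega\sqrt\Delta},\nn\\
e^3&=\frac{\sqrt G}{\Omega\rho}\big[(r^2+a^2)d\phi-a\,dt\big],&
e^2&=\frac{\rho\,dx}{\Omega\sqrt G},\label{frame}
\end{align}
and
\begin{align}
&\Omega=1+Arx,\qquad \rho^2=r^2+a^2x^2,\qquad
\Delta=(1-A^2r^2)(r^2-2Mr+a^2),\nn\\
&G=(1-x^2)P,\qquad P=1+2AMx+A^2a^2x^2=(1+Ar_+x)(1+Ar_-x).
\end{align}
Here $r_\pm=M\pm\sqrt{M^2-a^2}$. We take $A>0$, $M>0$ and $0\le a\le M$, allow both
senses of revolution, and work in the exterior $r_+<r<1/A$, $|x|<1$. We write
$\alpha=AM$. For $a=0$ this is the metric of Ref.~\cite{SW}.

The angle $\phi$ has period $2\pi C$. The choice $C=1/P(1)$ leaves a string on the
axis $x=-1$, and $C=1/P(-1)$ leaves a strut on $x=1$. Stability does not depend on $C$.

\subsection{Equation of motion for test particles}

Let $\mathcal E=-u_t$ and $\mathcal L=u_\phi$ for a particle of unit mass, and define
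\begin{equation}
N=\mathcal E(r^2+a^2)-a\mathcal L,\qquad J=\mathcal L-a\mathcal E(1-x^2),\qquad
w=\rho^2/\Omega^2 .
\end{equation}
The frame components of the four-velocity include $u^0=N/\sqrt{w\Delta}$ and
$u^3=J/\sqrt{wG}$. With a dot for the proper-time derivative, the normalization reads
\begin{equation}
w^2\Big(\frac{\dot r^2}{\Delta}+\frac{\dot x^2}{G}\Big)=W,\qquad
W=\frac{N^2}{\Delta}-\frac{J^2}{G}-w .\label{W}
\end{equation}
Only the last term mixes $r$ and $x$. Its derivatives are
\begin{equation}
w_r=\frac{2(r-Aa^2x^3)}{\Omega^3}=2w\ell,\qquad
\ell\equiv\frac r{\rho^2}-\frac{Ax}{\Omega},\qquad
w_{rx}=-\frac{6A\rho^2}{\Omega^4}.\label{wder}
\end{equation}

\subsection{Circular orbits}

A circular geodesic has constant $r$ and $x$, and satisfies $W=W_r=W_x=0$. We solve
$W=0$ by writing $u=\gamma(e_0+ve_3)$, with $|v|<1$ and $\gamma=(1-v^2)^{-1/2}$. Then
\begin{equation}
N=\gamma\sqrt{w\Delta},\qquad J=\gamma v\sqrt{wG},\qquad \mathcal E\rho^2=N+aJ .
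\label{NJ}
\end{equation}
After division by $2\gamma^2w$, the conditions $W_r=0$ and $W_x=0$ become
\begin{align}
\frac{2arv}{\rho^2}\sqrt{\frac G\Delta}
&=\frac{\Delta'}{2\Delta}-\frac{2r}{\rho^2}+(1-v^2)\ell,\label{R}\\
xB&=(1-v^2)\frac{Ar}{\Omega}+v^2\frac{P'}{2P},\label{X}
\end{align}
where
\begin{equation}
B=\frac{v^2}{1-x^2}+\frac{a^2(1+v^2)}{\rho^2}+\frac{2av}{\rho^2}\sqrt{\frac\Delta G},
\qquad \frac{P'}{2P}=\frac A2\sum_\pm\frac{r_\pm}{1+Ar_\pm x}.\label{B}
\end{equation}
Conversely, every solution $(r,x,v)$ of Eqs.~\eqref{R} and \eqref{X} with $|v|<1$
defines a circular geodesic through Eq.~\eqref{NJ}. To first order in $A$,
Eq.~\eqref{X} reproduces the polar displacement found in Ref.~\cite{Du}.

The right side of Eq.~\eqref{X} is positive. Since $r-r_\pm\le r(1+Ar_\pm x)$, we have
$\Delta\le\rho^2P$, and hence $B\ge(|v|/\sqrt{1-x^2}-a/\rho)^2\ge0$. It follows that
\begin{equation}
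x>0\label{xpos}
\end{equation}
on every timelike circular geodesic. The absence of equatorial orbits, known for $a=0$
\cite{BCGJ}, therefore holds for all spins.

\subsection{Stable circular orbits}

At fixed $\mathcal E$ and $\mathcal L$, the proper displacements
$\xi^1=\sqrt{w/\Delta}\,\delta r$ and $\xi^2=\sqrt{w/G}\,\delta x$ obey
\begin{equation}
\ddot\xi^i=-K_{ij}\xi^j,\qquad
K=-\frac1{2w^2}\begin{pmatrix}\Delta W_{rr}&\sqrt{\Delta G}\,W_{rx}\\
\sqrt{\Delta G}\,W_{rx}&GW_{xx}\end{pmatrix}.\label{K}
\end{equation}
The orbit is stable if $K$ is positive definite. All upper bounds below also cover
marginally stable orbits, for which $K$ is only semidefinite.

To evaluate $W_{rr}$, we fix $x$ and write $W=N^2/\Delta-h$, with $h=J^2/G+w$. Put
$Z=\sqrt{\Delta h}$. On the orbit $h=\gamma^2w$, $N=Z$ and $N'=Z'$. Because
$N''=N'/r$,
\begin{equation}
W_{rr}=\frac{2Z}{\Delta}\Big(\frac{Z'}r-Z''\Big).
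\end{equation}
We factor $Z=\sigma b\sqrt h$, with $\sigma^2=r^2-2Mr+a^2$ and $b^2=1-A^2r^2$. After
differentiating, we take the orbital radius as the unit of length, so that $a$ stands
for $a/r$, and define
\begin{equation}
y=Ar,\quad \mu=\frac Mr,\quad \epsilon=1-\mu,\quad \kappa=\frac{\sigma^2}{\epsilon},
\quad p=\frac{y^2}{1-y^2},\quad q=(1-v^2)\ell .
\end{equation}
The conditions $a\le M$ and $r>r_+$ give
\begin{equation}
0<\kappa\le\epsilon<1,\qquad 0<\sigma\le\epsilon,\qquad 1-2\epsilon<a^2\le\mu^2 .
\label{ranges}
\end{equation}
The required derivatives are
\begin{align}
&\frac{\sigma'}\sigma=\frac1\kappa,\qquad
\frac{\sigma''}\sigma=\frac1{\kappa\epsilon}-\frac1{\kappa^2},\qquad
\frac{b'}b=-p,\qquad \frac{b''}b=-p-p^2,\qquad \frac{h'}{2h}=q,\nn\\
&m\equiv\frac{h'-h''}{2h}=\frac{yx}{\Omega}\Big[3q-(1-v^2)\frac{a^2x^2}{\rho^2}\Big].
\label{m}
\end{align}
Substituting them, we obtain
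\begin{equation}
W_{rr}=-\frac{2h}\kappa\,\mathcal D,\qquad
\mathcal D=2q-2p-1-\Big(\frac1\kappa-\frac1\epsilon\Big)-\kappa\big[(p+q)^2+m\big].
\label{D}
\end{equation}
Thus $\mathcal D\ge0$ is necessary for stability.

\subsection{Stable orbits near the extremal horizon}\label{ext}

The prograde stable orbits of an extremal Kerr black hole extend down to $r=M$
\cite{BPT}; see Ref.~\cite{Zaslavskii} for more general equatorial versions. This
suggests examining $a=M=1$. In that case $\sqrt\Delta=(r-1)b$ is smooth, and so are
Eq.~\eqref{X} and $\sqrt\Delta$ times Eq.~\eqref{R}. At $r=1$, Eqs.~\eqref{R} and
\eqref{X} reduce to
\begin{equation}
v=\frac{\sqrt{1-\alpha^2}\,(1+x^2)}{2\sqrt{1-x^2}\,(1+\alpha x)},\qquad
v^2=\frac{(\alpha-x)(1-x^2)}{2x(1+\alpha x)} .\label{hor}
\end{equation}
The difference between these two values of $v^2$ is a positive multiple of
\begin{equation}
(1-\alpha^2)x(3-2x^2+3x^4)-2\alpha(1-x^2)^3 .\label{poly}
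\end{equation}
With $z=2x/(1-x^2)$ and $c=2\alpha/(1-\alpha^2)$, it vanishes precisely when
\begin{equation}
c=\tfrac12z(3+z^2).\label{cz}
\end{equation}
There is a unique root $x\in(0,\alpha)$, and it is simple. For $\alpha<0.39$, which is
all we need, Eq.~\eqref{hor} gives $v<1$. The implicit function theorem then provides
a family of timelike circular geodesics for $r$ slightly larger than $1$.

Along this family $\kappa=\epsilon\to0$, so $\mathcal D\to2q-2p-1$. From the second
equation in \eqref{hor},
\begin{equation}
q=\frac{(3x-x^3-\alpha+3\alpha x^2)(1-\alpha x^3)}{2x(1+x^2)(1+\alpha x)^2}
=\frac{3(1+\alpha^2)(1-x^2)}{4(1+\alpha x)^2}.
\end{equation}
The last step holds because twice the first numerator, minus $3x(1-x^4)(1+\alpha^2)$,
equals the polynomial \eqref{poly}. The limit of $\mathcal D$ is therefore positive if
and only if $3(1-\alpha^2)(1-x^2)>2(1+\alpha x)^2$, that is,
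\begin{equation}
2-cz>\sqrt{(1+c^2)(1+z^2)} .\label{ineq}
\end{equation}
By Eq.~\eqref{cz}, the left side is $(4+z^2)(1-z^2)/2$ and decreases with $z$, while
$1+c^2=(1+z^2)^2(4+z^2)/4$ increases. Equality requires
$(4+z^2)(1-z^2)^2=(1+z^2)^3$, or $z^4+10z^2-3=0$. Hence $z^2=2\sqrt7-5$, and
Eq.~\eqref{ineq} holds exactly for $\alpha<\alpha_*$, where
\begin{equation}
\frac{1+\alpha_*^2}{1-\alpha_*^2}=\sqrt{26\sqrt7-67},\qquad \alpha_*=0.380093\ldots
\label{astar}
\end{equation}
At this critical point the horizon values are
\begin{equation}
x_*\simeq0.252714,\quad v_*^2\simeq0.215250,\quad \ell_*\simeq0.852332,\quad
q_*=\tfrac12+p_*\simeq0.668867 .\label{stars}
\end{equation}

It remains to check the polar direction. As $r\to1$ we have $N\to0$, so
$\mathcal L\to2\mathcal E$. Set $x=\tan(\vartheta/2)$ and
$\alpha=\tan(\vartheta_0/2)$, and let $h_0>0$ be the limiting value of $h$ on the
orbit. As a function of $\vartheta$,
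\begin{equation}
\frac{h-h_0}w=1+\mathcal E^2\sec\vartheta
-\frac{h_0}2(1+\alpha^2)\big[1+\cos(\vartheta-\vartheta_0)\big].
\end{equation}
This function vanishes together with its first derivative on the orbit. Its second
derivative is positive there, since $0<\vartheta<\vartheta_0<\pi/2$. Thus
$W_{xx}=-h_{xx}$ has a negative limit.

Meanwhile $W_{rx}=-w_{rx}$ stays bounded, and $W_{rr}\to-\infty$ for $\alpha<\alpha_*$
by Eq.~\eqref{D}. So $K$ is positive definite for all $r>1$ close enough to $1$. At
any such fixed $r$, the solution of Eqs.~\eqref{R} and \eqref{X} is nondegenerate, and
it persists with $K>0$ when $a$ is lowered slightly. Consequently, for every
$AM<\alpha_*$, stable circular orbits exist for all $a\le M$ sufficiently close to $M$.

\subsection{Upper bound for arbitrary spin and radius}

We now show that no other spin or radius does better. Suppose that a circular geodesic
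has $\mathcal D\ge0$ and $y=Ar\ge\alpha_*$, so that $p\ge p_*$. We derive a
contradiction, again in units $r=1$.

By Eq.~\eqref{xpos}, both $yx/\Omega$ and $a^2x^2/\rho^2$ lie in $[0,1/2)$, and
$0<\ell\le1/\Omega<1$. Equation \eqref{m} gives $m>-1/4$. If $q<1/6$, then
$\mathcal D<\frac13-1+\frac14<0$. Hence $q\ge1/6$, which implies $m\ge0$.

Equation \eqref{D} now gives $q>\frac12+p\ge q_*$, so $(p+q)^2>0.70$. If in addition
$x\ge x_*$, then $yx/\Omega>0.087$ and $m>0.13$. Using
$1/\kappa-1/\epsilon\ge\epsilon-\kappa\ge0$ in Eq.~\eqref{D}, we find
\begin{equation}
q>\tfrac12+p+0.35\,\epsilon\quad(x\le x_*),\qquad
q>\tfrac12+p+0.41\,\epsilon\quad(x\ge x_*).\label{need}
\end{equation}

We also need a bound on $\ell=(1+a^2x^2)^{-1}-yx/(1+yx)$, which decreases with $x$ and
with $y$. For $x\le x_*$, replacing $a$ by $1$ lowers it by at most
$2\epsilon x_*^2/(1+x_*^2)<0.121\epsilon$, by Eq.~\eqref{ranges}. At $a=1$ and
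$y=\alpha_*$, its slope in $x$ has modulus at most $2x_*+\alpha_*<0.9$ on that
interval. Therefore, for all $x>0$,
\begin{equation}
\ell\le\ell_*+0.121\,\epsilon+0.9\max(0,x_*-x).\label{ell}
\end{equation}

(a) \emph{The case $x\le x_*$.} Here we use the polar equation \eqref{X}. Since
$r_\pm<1$, Eq.~\eqref{B} gives $P'/2P\ge y\mu/\Omega$, and so
\begin{equation}
xB\ge\frac{y}{1+yx}(1-\epsilon v^2).\label{a1}
\end{equation}
We compare $B$ with $B_0=v^2/(1-x^2)+(1+v^2)/(1+x^2)$. First,
\begin{equation}
\frac{a^2}{\rho^2}\le\frac{\mu^2}{1+\mu^2x^2}\le\frac1{1+x^2}-0.88\,\epsilon(1+\mu).
\end{equation}
Second, $x<y$ and $P\ge1$ imply $\sqrt{\Delta/G}\le\sigma\le\epsilon$. The last term of
$B$ is then at most $\mu\epsilon(1+v^2)$. Together these give
$B\le B_0-0.76\,\epsilon(1+v^2)$.

Now $v^2<1-q<1/3$ and $B_0<2(1+v^2)$, so $B\le B_0(1-\epsilon v^2)$. Equation
\eqref{a1} yields $xB_0\ge\alpha_*/(1+\alpha_*x)$. Solving for $v^2$, and using
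Eq.~\eqref{hor} at the critical point,
\begin{equation}
v^2\ge\frac{(\alpha_*-x)(1-x^2)}{2x(1+\alpha_*x)}
\ge v_*^2\,\frac{\alpha_*-x}{\alpha_*-x_*}\ge v_*^2+1.6\,(x_*-x).
\end{equation}
With Eq.~\eqref{ell}, and because $1.6\,\ell_*>0.9\,(1-v_*^2)$,
\begin{equation}
q\le\big[1-v_*^2-1.6(x_*-x)\big]\big[\ell_*+0.121\epsilon+0.9(x_*-x)\big]
\le q_*+0.1\,\epsilon .
\end{equation}
This contradicts Eq.~\eqref{need}.

(b) \emph{The case $x\ge x_*$.} Now $q\le\ell\le1/(1+yx_*)<0.913$. Equation
\eqref{need} then forces $\epsilon<0.6$. It also forces $y<0.53$, since for
$y\ge0.53$ one has $1/(1+yx_*)<0.89<\frac12+p$. The radial equation \eqref{R} can be
written as
\begin{equation}
2av\sqrt G=b\rho^2\,\frac\epsilon\sigma
\Big[1-\kappa\Big(\frac2{\rho^2}+p-q\Big)\Big].
\end{equation}
By Eqs.~\eqref{ranges} and \eqref{need}, and $\epsilon<0.6$, the bracket is at least
\begin{equation}
1-\epsilon(1.5-0.41\epsilon)=\mu\Big(1-\frac\epsilon2\Big)-0.09\,\epsilon^2
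\ge\mu(1-0.635\,\epsilon)>0 .
\end{equation}
Thus $a>0$ and $v>0$. Using $a\le\mu$, $\sigma\le\epsilon$ and $P\le(1+y\mu x)^2$, we
get
\begin{equation}
v\ge\frac b2(1-0.635\,\epsilon)F(x),\qquad
F(x)=\frac{1+a^2x^2}{\sqrt{1-x^2}\,(1+y\mu x)} .
\end{equation}
The function $F$ increases on $[x_*,1)$. Indeed
$F'/F\ge0.47a^2+0.269-0.53\mu$ there, which is positive because
$a^2\ge\max(0,2\mu-1)$. We may therefore replace $x$ by $x_*$.

We have $1+a^2x_*^2\ge(1+x_*^2)(1-0.121\epsilon)$ and $b^2=1/(1+p)$. Comparison with
the first equation in \eqref{hor} then gives
\begin{align}
\frac{v^2}{v_*^2}&\ge(1-0.635\epsilon)^2(1-0.121\epsilon)^2\,\frac{1+p_*}{1+p}
\Big(\frac{1+\alpha_*x_*}{1+yx_*}\Big)^2\nn\\
&\ge1-1.52\,(\epsilon+p-p_*).
\end{align}
In the last step we used $y-\alpha_*\le p-p_*$, which holds because $dp/dy>1$ for
$y\ge\alpha_*$. Finally, Eq.~\eqref{ell} and $\ell<0.913$ give
\begin{equation}
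q\le(1-v_*^2)\ell+1.52\,v_*^2(\epsilon+p-p_*)\ell
\le q_*+0.095\,\epsilon+0.3(\epsilon+p-p_*)\le\tfrac12+p+0.4\,\epsilon .
\end{equation}
This again contradicts Eq.~\eqref{need}.

We conclude that, for every spin $0\le a\le M$, every stable or marginally stable
circular geodesic satisfies
\begin{equation}
AM\le Ar_+<Ar<\alpha_*=0.380093\ldots\label{main}
\end{equation}
By Sec.~\ref{ext}, the constant cannot be lowered for either $AM$ or $Ar$.
\emph{Stable circular orbits exist for some spin if and only if $AM<\alpha_*$.}

The bound has a coordinate-independent form. For $C=1/P(1)$ the string tension is
$\mu_s=\frac14[1-P(-1)/P(1)]$, which increases with each of $Ar_\pm$. A hole with a
stable circular orbit therefore has
\begin{equation}
\mu_s<\frac{\alpha_*}{(1+\alpha_*)^2}\simeq0.19956,
\end{equation}
and extremal holes approach this value.

\section{Fundamental frequencies}\label{sec3}

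In this section we compute the frequencies of an arbitrary circular geodesic in terms
of $(r,x,v)$, with the original units restored.

\subsection{Keplerian frequency}

Inverting Eq.~\eqref{frame}, we find
\begin{equation}
\dot t=\frac{\gamma\Omega}\rho\Big[\frac{r^2+a^2}{\sqrt\Delta}
+\frac{av(1-x^2)}{\sqrt G}\Big],\qquad
\dot\phi=\frac{\gamma\Omega}\rho\Big[\frac a{\sqrt\Delta}+\frac v{\sqrt G}\Big],
\label{tdot}
\end{equation}
and $\Omega_\phi=\dot\phi/\dot t$. The number of revolutions per unit $t$ is
$\nu_\phi=|\Omega_\phi|/(2\pi C)$.

\subsection{Harmonic oscillations}

Equations \eqref{wder} and \eqref{K} give the coupling between the two directions,
\begin{equation}
K_{12}=-\frac{3A\sqrt{\Delta G}}{\rho^2},\label{K12}
\end{equation}
which never vanishes. For the diagonal entries we use geodesic deviation in the
corotating frame, a method familiar from the Kerr problem \cite{Marck,CM}.

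Let $e=\gamma(ve_0+e_3)$. Let $\chi$ and $\eta$ be the constant combinations of
$\partial_t$ and $\partial_\phi$ that equal $u$ and $e$ on the orbit, and define
$\omega_i=\frac12e_i(\chi\cdot\eta)$ for $i=1,2$. The frame $(u,e,e_1,e_2)$ is Lie
transported along $\chi$. Killing's equation, $[\chi,\eta]=0$ and the block form of
the metric then give
\begin{equation}
\nabla_ue_i=\omega_ie,\qquad \nabla_ue=-\omega_ie_i .
\end{equation}
From Eqs.~\eqref{frame} and \eqref{R}, the frame components of $\chi$, and likewise
those of $\eta$, satisfy on the orbit
\begin{equation}
\partial_r\chi^0=(vd+v^2\ell)\chi^0,\qquad \partial_r\chi^3=d\,\chi^0+\ell\chi^3,
\qquad d=\frac{2ar}{\rho^2}\sqrt{\frac G\Delta}.
\end{equation}
Hence $\partial_r(\chi\cdot\eta)=d+2v\ell$, and
\begin{equation}
\omega_1=\frac\Omega\rho\Big(v\ell\sqrt\Delta+\frac{ar\sqrt G}{\rho^2}\Big).
\label{om1}
\end{equation}

The metric is a type D vacuum with principal null directions $e_0\pm e_1$. Its Weyl
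scalar $\Psi_2$ is known \cite{GP,Du}, and we need only
\begin{equation}
\psi\equiv-{\rm Re}\,\Psi_2={\rm Re}\,\frac{M(1-iAa)\,\Omega^3}{(r-iax)^3}.
\end{equation}
The relevant curvature components are $R_{0101}=-2\psi$, $R_{0202}=R_{0303}=\psi$,
$R_{3131}=-\psi$, $R_{3232}=2\psi$ and $R_{0131}=R_{0232}=0$. A boost along $e_3$
gives the tidal tensor of the particle,
\begin{equation}
T_{11}=(1-3\gamma^2)\psi,\qquad T_{22}=(3\gamma^2-2)\psi,\qquad T_{ee}=\psi,\qquad
T_{ie}=0 .
\end{equation}
The deviation vector $\xi^ie_i+\xi^ee$ thus obeys
\begin{align}
&\ddot\xi^i-2\omega_i\dot\xi^e-\omega_i\omega_j\xi^j=-T_{ij}\xi^j,\nn\\
&\ddot\xi^e+2\omega_j\dot\xi^j-(\omega_1^2+\omega_2^2)\xi^e=-\psi\xi^e .
\end{align}
The Killing field $\eta$ is a solution with $\xi^e=1$ and $\xi^i=0$, so
\begin{equation}
\omega_1^2+\omega_2^2=\psi .\label{gyro}
\end{equation}
The second equation then says that $\dot\xi^e+2\omega_j\xi^j$ is constant. This
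constant is the variation of $\eta\cdot u$, which vanishes at fixed $\mathcal E$ and
$\mathcal L$. Hence $K_{ij}=T_{ij}+3\omega_i\omega_j$, and
\begin{equation}
K_{11}=\psi-3(\gamma^2\psi-\omega_1^2),\qquad
K_{22}=\psi+3(\gamma^2\psi-\omega_1^2).
\end{equation}
Together with Eq.~\eqref{K12}, this gives the proper-time normal frequencies
\begin{equation}
\omega_\pm^2=\psi\pm3\sqrt{(\gamma^2\psi-\omega_1^2)^2+\frac{A^2\Delta G}{\rho^4}} .
\label{modes}
\end{equation}
The coordinate frequencies are $\Omega_\pm=\omega_\pm/\dot t$ and
$\nu_\pm=\Omega_\pm/2\pi$. Equation \eqref{modes} is exact in both $A$ and $a$. For
$A=0$ it reduces to the Kerr values $\omega_\pm^2=(M/r^3)(1\pm3\gamma^2v^2)$.

Equation \eqref{gyro} implies $\gamma^2\psi-\omega_1^2\ge\gamma^2v^2\psi\ge0$, and
three properties follow.

(a) The modes never cross. Since $K_{22}\ge K_{11}$, the upper mode is the mainly
polar one, and it is always stable.

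(b) The sum rule $\omega_+^2+\omega_-^2=2\psi$ holds. Related sum rules for equatorial
orbits are discussed in Ref.~\cite{VKA}.

(c) Stability requires $3\gamma^2v^2<1$. Every stable orbit thus has $|v|<1/2$, the
value attained at the innermost stable orbit of Kerr.

\section{Quasi-periodic oscillations around accelerating black holes}\label{sec4}

We now set $a=0$, as in Ref.~\cite{SW}, and consider stable orbits. The calculation
leading to Eq.~\eqref{om1}, repeated with Eq.~\eqref{X}, gives
$\omega_2=-A\sqrt G/v$, while $\omega_1=v\sqrt\Delta/r^2$. We introduce
\begin{equation}
X=\alpha x,\quad Y=\frac Mr,\quad s=X+Y,\quad U=\gamma^2v^2,\quad
S=\frac{\omega_2^2}\psi,\quad \beta=\frac S{1+U},\quad \lambda=\frac{1-S}U .
\end{equation}
Then $\psi=s^3/M^2$, and Eqs.~\eqref{tdot} and \eqref{modes} become
\begin{equation}
M^2\Omega_\pm^2=\lambda s^4(1\pm3R),\qquad
\frac{\Omega_\phi^2}{\Omega_+^2}=\frac{\alpha^2}{\beta s^4(1+3R)},\qquad
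R^2=U^2+(1+2U)S .\label{static}
\end{equation}
Stability means $R\le1/3$. In that range $U<1/3$, $0<S<1/9$, and
\begin{equation}
R-U=\frac{(1+2U)S}{R+U}\ge\frac32S,\qquad
\lambda R=1+\frac{R-U-RS}U\ge1+\frac72S,\qquad \lambda>3 .\label{RU}
\end{equation}

Next we express $\alpha$ through $U$ and $S$. The definition of $S$ gives
$\alpha^2G=(\alpha^2-X^2)(1+2X)=U\beta s^3$. Equations \eqref{X} and \eqref{R} become
\begin{equation}
X+3X^2-\alpha^2=\beta s^2,\qquad Y-3Y^2+\alpha^2=\lambda s^2 .
\end{equation}
Their sum gives $1+6X=\zeta s$, where $\zeta=\lambda+\beta+3=3+(1-\beta)/U$. Direct
substitution then shows that
\begin{align}
s^2\mathcal I&=1+12\alpha^2,&
\mathcal I&=\zeta^2-12\beta=(\lambda+3)^2+\beta(2\lambda-6+\beta),\nn\\
s^3\mathcal J&=1-36\alpha^2,& \mathcal J&=\zeta^3-18\beta\zeta-54\beta U .\label{IJ}
\end{align}
By Eq.~\eqref{RU}, $\mathcal I>(\lambda+3)^2>36$ and $\mathcal J>0$, so $\alpha<1/6$.
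Forming $\mathcal I^3-\mathcal J^2$, we obtain the exact relation
\begin{equation}
\frac{\alpha^2(1-4\alpha^2)^2}{(1+12\alpha^2)^3}
=\frac\beta{\mathcal I^2}\Big[1+3U-\frac{\beta(6+18U+27U^2-2\beta)}{\mathcal I}\Big].
\label{alpha}
\end{equation}
The left side increases on $0<\alpha<1/6$. As a check, the marginal orbit with $R=1/3$
and $U=0.235$ gives $\alpha\simeq0.00454$, the numerical threshold of
Refs.~\cite{PP,Lim}.

We do not need to rely on that numerical value. We have
$\beta(1+3U)\le(1+2U)S\le\frac19-U^2$ and
$\lambda+3>(\frac89+3U)/U\ge\sqrt{32/(3U)}$. The right side of Eq.~\eqref{alpha} is
therefore less than $\frac9{1024}U^2(\frac19-U^2)\le192^{-2}$. It is also less than
$2\beta/36^2$. These two estimates give
\begin{equation}
\alpha<0.00522,\qquad \alpha^2<\beta/600 .\label{small}
\end{equation}
Equations \eqref{RU}--\eqref{small} now yield
\begin{equation}
\frac{\alpha^2}{\beta s^4}<(1+3U)\frac{1+12\alpha^2}{(1-4\alpha^2)^2}
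<1+3U+42\alpha^2<1+3R .
\end{equation}
By Eq.~\eqref{static}, $\Omega_+>|\Omega_\phi|$ on every stable orbit. This is the
opposite of the ordering obtained at $\theta=\pi/2$ in Ref.~\cite{SW}.

Prograde nodal precession can thus come only from the conical deficit, an effect known
for strings through nonaccelerating holes \cite{GM}. Let $C\ge1/(1+2\alpha)$, which
includes the string, the strut and $C=1$. Then $\nu_{\rm nod}=\nu_\phi-\nu_+$
satisfies
\begin{equation}
\frac{\nu_{\rm nod}}{\nu_\phi}<1-C\le\frac{2\alpha}{1+2\alpha}<1.04\% .\label{nod}
\end{equation}
This ratio does not depend on the normalization of $t$.

We compare Eq.~\eqref{nod} with the relativistic precession (RP), epicyclic resonance
(ER3, ER4) and warped disk (WD) models used in Ref.~\cite{SW}. The frequencies $\nu_+$
and $\nu_-$ take the places of $\nu_\theta$ and $\nu_r$. The observed triplets
$(\nu_U,\nu_L,\nu_{\rm nod})$ are $(441,298,17.3)$ Hz for GRO J1655-40 \cite{Motta1}
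and $(227.5,128.6,3.65)$ Hz for XTE J1859+226 \cite{Motta2}. They require the
following values of $\nu_{\rm nod}/\nu_\phi$:
\begin{center}
\begin{tabular}{lcccc}
\hline
Model&$\nu_U$&$\nu_L$&GRO J1655-40&XTE J1859+226\\
\hline
RP&$\nu_\phi$&$\nu_\phi-\nu_-$&$3.9\%$&$1.6\%$\\
ER3&$\nu_++\nu_-$&$\nu_+$&$5.5\%$&$2.8\%$\\
ER4&$\nu_++\nu_-$&$\nu_+-\nu_-$&$4.5\%$&$2.0\%$\\
WD&$2\nu_\phi-\nu_-$&$2(\nu_\phi-\nu_-)$&$5.9\%$&$2.2\%$\\
\hline
\end{tabular}
\end{center}
The measurement errors change each entry by only a few per cent of its value, so all
eight violate Eq.~\eqref{nod}. With the identification
$\nu_{\rm nod}=\nu_\phi-\nu_\theta$ of Ref.~\cite{SW}, none of the four models fits
either source, for any mass, radius or acceleration.

One could instead identify the low-frequency QPO with the retrograde precession
$\nu_+-\nu_\phi$. Equation \eqref{nod} then gives no constraint, but the mass is still
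bounded. Since $\lambda^2/(\lambda+3)^4$ decreases for $\lambda\ge3$,
Eqs.~\eqref{RU}, \eqref{IJ} and \eqref{small} give
\begin{equation}
\lambda s^4<\frac{(1+12\alpha^2)^2}{\lambda R}\,\frac{R^3}{(1+3R)^4}
<\frac{R^3}{(1+3R)^4}.
\end{equation}
With frequencies referred to the time $t$, as in Ref.~\cite{SW}, this reads
\begin{equation}
2\pi M\nu_+<\Big[\frac16\Big(1-\frac{\nu_-^2}{\nu_+^2}\Big)\Big]^{3/2}.
\end{equation}
Equality holds for Schwarzschild, so at given $\nu_\pm$ acceleration can only lower
the inferred mass. For GRO J1655-40 the RP model then requires $M<4.2M_\odot$, well
below the dynamical mass $(5.4\pm0.3)M_\odot$ \cite{Beer}. For the other three models
the limits lie between $4.9M_\odot$ and $5.7M_\odot$ and are not decisive.

\section{Conclusion and discussion}\label{sec5}

We have studied circular geodesics of the spinning C-metric with both the radial and
the polar force balance imposed. All of them lie off the equatorial plane, and every
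stable one has $Ar<\alpha_*=0.38009\ldots$, with $\alpha_*$ given by
Eq.~\eqref{astar}. The bound is approached at the extremal horizon. It is therefore
the exact limit on $AM$ when all spins are allowed. Rotation raises the limit by a
factor of about $84$ over the nonrotating value of Refs.~\cite{PP,Lim}.

We have also obtained the normal frequencies \eqref{modes} for arbitrary spin and
acceleration. For zero spin they show that prograde nodal precession is too slow to
reproduce the QPO triplets of GRO J1655-40 and XTE J1859+226. The accelerations
inferred in Ref.~\cite{SW} therefore do not survive when the true geodesics are used.

Two questions remain open. We have not determined the threshold at each fixed
intermediate spin, for which Eq.~\eqref{main} gives the upper bound
$AM<\alpha_*M/r_+$. Also, the exclusion in Sec.~\ref{sec4} concerns nonrotating holes
only. Equations \eqref{R}, \eqref{X} and \eqref{modes} provide the exact input for
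both problems.

\end{document}
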